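\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:derived}}
\newtheorem*{introB}{Theorem \ref{thm:three}}
\newtheorem*{introC}{Theorem \ref{thm:nonLie}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cone}{\mathcal C}
\newcommand{\J}{\mathfrak J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
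\newcommand{\fr}{\mathfrak r}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\RKK}{\mathrm{RKK}}
\newcommand{\Kas}{\mathfrak{KK}}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\pTor}{\mathbf{Tor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}

\title[Atiyah--Segal completion without finite generation]
{The Atiyah--Segal completion theorem in $\KK$-theory without finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group with a family of subgroups. Arano and Kubota proved the Atiyah--Segal completion theorem for pairs $(A,B)$ such that $\KK^G_*(A,B)$ is finitely generated. We prove a derived version for all pairs, at the level of projective systems. We then decide, for every group and family, how much of the classical statement survives. The answer depends on an integer $c$ read off from the cyclic subgroups of $G$. The completion theorem always holds if and only if $c=0$. The geometric and adic filtrations are always equivalent if and only if $c\le 1$. The module $\KK^G_*(A,B)$ decides whether the completion theorem holds if and only if $c\le 2$. Finally, we show that neither the classical nor the derived theorem extends to all compact groups.
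\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group with representation ring $R=R(G)$. Let $\F$ be a family, that is, a nonempty set of closed subgroups stable under subconjugacy. For $H\le G$, the kernels of restriction to $H$ are an ideal $I_G^H$ of $R$ and an ideal $\J_G^H$ of the Kasparov category $\sigma\Kas^G$ of separable $\sigma$-$G$-$\Cst$-algebras. Fix $H_1,H_2,\ldots\in\F$ such that each member of $\F$ is subconjugate to infinitely many $H_n$, and put
\[
\fa_n=I_G^{H_1}\cdots I_G^{H_n},\qquad
\J^n=\J_G^{H_1}\circ\cdots\circ\J_G^{H_n},\qquad
X_n=G/H_1*\cdots*G/H_n .
\]
Let $\tilde B_n=B\otimes C(X_n)$, and let $\tilde B$ be the homotopy projective limit of these algebras. Then $\KK^G(A,\tilde B)$ is the Borel-type group $\RKK^G(E_\F G;A,B)$. It is also the morphism group in the quotient of $\sigma\Kas^G$ by the $\F$-contractible objects \cite{AK}. There are natural maps
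\[
\theta_n\colon \KK^G_*(A,B)/\fa_n\KK^G_*(A,B)\longrightarrow \KK^G_*(A,\tilde B_n).
\]
We say that \emph{the completion theorem holds for $(A,B)$} if $\theta=\{\theta_n\}$ is a pro-isomorphism in both degrees. In that case the filtrations $\J^n(A,B)$ and $\fa_n\KK^G(A,B)$ are equivalent, and $\KK^G_*(A,\tilde B)$ is the completion of $\KK^G_*(A,B)$. Here the completion of a module $M$ is $\widehat M=\varprojlim M/\fa_nM$.

The theorem goes back to Atiyah and Segal \cite{AS}. It was extended to families by Adams, Haeberly, Jackowski and May \cite{AHJM}, to $\Cst$-algebras by Phillips \cite{Ph}, and to $\KK$-theory by Uuye \cite{Uu}. All these results carry finiteness assumptions. Arano and Kubota \cite[Section 3]{AK} showed that it suffices for $\KK^G_*(A,B)$ to be finitely generated over $R$. They also observed that some hypothesis is needed already for $G=\T$.

Our first result has no hypothesis on $(A,B)$. Let $L_p$ be the left derived functors of $M\mapsto\widehat M$, and let $\pTor_p(M)$ be the pro-module $\{\Tor_p^R(R/\fa_n,M)\}_n$.

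\begin{introA}
For all separable $\sigma$-$G$-$\Cst$-algebras $A$ and $B$ there are natural convergent spectral sequences
\begin{align*}
E^2_{pq}&=\pTor_p(\KK^G_q(A,B))\ \Longrightarrow\ \{\KK^G_{p+q}(A,\tilde B_n)\}_n,\\
E^2_{pq}&=L_p\KK^G_q(A,B)\ \Longrightarrow\ \KK^G_{p+q}(A,\tilde B),
\end{align*}
concentrated in $0\le p\le\rank G+1$. The edge map of the first one is $\theta$.
\end{introA}

Call a module $M$ \emph{tame} if $\pTor_p(M)$ is pro-zero for all $p>0$. The completion theorem thus holds whenever $\KK^G_*(A,B)$ is tame. Flat modules are tame, and so are finitely generated modules over any commutative noetherian $R$-algebra. In particular we recover the theorem of Arano and Kubota.

Two questions remain. Can the filtrations be compared without any hypothesis? Is tameness also necessary? Our main result answers both for every $(G,\F)$. Throughout, ``cyclic'' means topologically cyclic. Call a pair $H\le S$ of cyclic subgroups of $G$ \emph{admissible} if, for some prime $\ell$, the order of $\pi_0(H)$ is prime to $\ell$ and $\pi_0(S/H)$ is an $\ell$-group. The \emph{codimension} $c(G,\F)$ is the least $c\ge0$ such that every admissible pair with $H\in\F$ admits a homomorphism $\chi\colon S\to\T^c$ with $H\le\Ker\chi\in\F$.

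\begin{introB}
Let $c=c(G,\F)$.
\begin{enumerate}
\item The completion theorem holds for all $(A,B)$ if and only if $c=0$.
\item The filtrations $\J^n(A,B)$ and $\fa_n\KK^G(A,B)$ are equivalent for all $(A,B)$ if and only if $c\le1$. The equivalence is then uniform in $A$ and $B$.
\item If $c\le2$, the completion theorem holds for $(A,B)$ if and only if $\KK^G_*(A,B)$ is tame. If $c\ge3$, its validity is not determined by the graded module $\KK^G_*(A,B)$.
\end{enumerate}
\end{introB}

For the trivial family, $c=\rank G$ if a maximal torus is its own centralizer, and $c=\rank G+1$ otherwise. For this family, then, finite generation can be deleted from the comparison of filtrations exactly when $G$ is finite or isomorphic to a closed subgroup of $SU(2)$ or $SO(3)$ (Corollary \ref{cor:trivial}). Special cases of (2) are in \cite[Section 3]{AK}, which proves a uniform comparison for families pulled back from Hodgkin pairs of corank at most one and shows that there is none for the trivial family of $\T^2$.

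The algebra $\tilde B$ makes sense for every second countable compact group, so one may try to remove the Lie hypothesis as well. This is impossible.

\begin{introC}
There are a second countable compact group $G$ and a separable $G$-$\Cst$-algebra $B$ such that $\K^G_*(B)=0$ but, for the trivial family, $\K^G_0(\tilde B)\ne0$.
\end{introC}

The idea of replacing completion by its derived functors is due to Greenlees and May \cite{GM,Gre}. La Vecchia \cite{LV} proved local homology theorems at the augmentation ideal for equivariant bordism of compact Lie groups. For finite groups, Bunke \cite{Bu} described the family of proper subgroups in $\KK$-theory through an Euler class, and Tokic \cite{To} proved a derived completion theorem for all families and all modules over equivariant $\K$-theory, without control of the filtrations. See \cite{BD} for the passage from $\KK$-theory to such modules. So when $G$ is finite or $\F$ is trivial, our second spectral sequence is a $\KK$-theoretic form of known results. What Theorem \ref{thm:derived} adds is arbitrary families in compact Lie groups, whose topology need not be defined by one ideal, together with the statement on projective systems, which Theorem \ref{thm:three} requires. Its proof uses the induction with Euler classes from \cite{AHJM}, in a form close to the nilpotence statements of \cite{MNN}.

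Section \ref{sec:pre} contains the commutative algebra. The spectral sequences are constructed in Section \ref{sec:derived}. Sections \ref{sec:codim} and \ref{sec:nonLie}, which do not depend on each other, treat the codimension and the non-Lie example.

\section{Preliminaries on the representation ring}\label{sec:pre}

We use the following results of Segal \cite[Section 3]{Se}. The ring $R(G)$ is noetherian, and $R(H)$ is a finite $R(G)$-module for every closed subgroup $H$. Every prime $\fp$ of $R(G)$ has a \emph{support}. This is a cyclic subgroup $S$, unique up to conjugacy, such that
\[
\fp\text{ comes from }R(H)\iff \fp\supset I_G^H\iff S\text{ is subconjugate to }H .
\]
If $S$ is abelian with character group $S^\vee$, then $R(S)=\Z[S^\vee]$, and the support $K$ of a prime $\fq$ is determined by its annihilator
\[
K^\perp=\{\chi\in S^\vee\mid 1-\chi\in\fq\}.
\]
Since $\dim R(S)=\dim S+1$, we have $\dim R\le\rank G+1$. The next two lemmas are standard consequences of this theory (compare \cite{AHJM}).

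\begin{lem}\label{lem:support}
Let $H\le G$, and let $\fp\subset R(G)$ be the preimage of a prime $\fq\subset R(H)$. Then a support of $\fq$ is a support of $\fp$.
\end{lem}
\begin{proof}
We may assume that $H$ itself is the support of $\fq$, so that $H^\vee$ injects into $R(H)/\fq$. Choose a support $S\le H$ of $\fp$ and a prime $\fq'\subset R(S)$ over $\fp$. Embed $R(H)/\fq$ and $R(S)/\fq'$ over $R/\fp$ into an algebraic closure $k$ of its fraction field.

Let $V$ be a faithful representation of $G$. The inverse roots in $k$ of the polynomial $\sum_j(-t)^j[\Lambda^jV]$ are the images of the weights of $V|_H$. They are also the images of the weights of $V|_S$. Hence $H^\vee$ and $S^\vee$ have the same image in $k^\times$, which gives a surjection $S^\vee\to H^\vee$. Its composite with restriction is a surjective, hence injective, endomorphism of the finitely generated abelian group $H^\vee$. So $S=H$.
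\end{proof}

Let $Z=\bigcup_nV(\fa_n)$ be the set of primes of $R$ with support in $\F$. For a commutative noetherian $R$-algebra $R'$, let $Z(R')$ be the preimage of $Z$ in $\Spec R'$. Call an ideal $\fb\subset R'$ \emph{open} if it contains some $\fa_nR'$. This is equivalent to $V(\fb)\subset Z(R')$, because $\fb$ has finitely many minimal primes and every power of $\fa_n$ contains some $\fa_k$.

\begin{lem}\label{lem:euler}
Let $\fb\subset R$ be open and let $H\notin\F$ be a closed subgroup. There is a finite dimensional unitary representation $V$ of $H$ with $V^H=0$ whose Euler class $e_V=\sum_j(-1)^j[\Lambda^jV]$ lies in $\fb R(H)$.
\end{lem}
\begin{proof}
The classes $e_V$ with $V^H=0$ form a multiplicative set. If it misses $\fb R(H)$, it misses a prime $\fq\supset\fb R(H)$. For every proper closed subgroup $K<H$ there is $V\subset L^2(H/K)$ with $V^H=0$ and $V^K\neq0$, and then $e_V\in I_H^K$. So the support of $\fq$ is $H$. Lemma \ref{lem:support} gives $H\in\F$, a contradiction.
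\end{proof}

The set $Z$ need not be closed. Nevertheless, Kronecker's prime avoidance argument describes it by a fixed number of sequences. Put $r=\dim R+1$.

\begin{lem}\label{lem:seq}
There are elements $z_{i,n}\in\fa_n$ $(1\le i\le r,\ n\ge1)$ such that $z_{i,n}$ divides $z_{i,n+1}$ and each ideal $(z_{1,n},\dots,z_{r,n})$ is open.
\end{lem}
\begin{proof}
Choose $y_{i,n}\in\fa_n$ one at a time, in the lexicographic order of $(n,i)$. We require each new element to avoid all primes outside $Z$ that are minimal over an ideal generated by some (possibly none) of the earlier elements. This is possible, since these primes are finite in number and none of them contains $\fa_n$.

We claim that a prime $\fp\notin Z$ containing $j$ terms of this sequence has height at least $j$. Indeed, $\fp$ contains a prime $\fp'$ minimal over the first $j-1$ of these terms. Then $\fp'\notin Z$, so $\fp'$ does not contain the last term, and the claim follows by induction. Hence a prime containing $r$ terms belongs to $Z$. Now take $z_{i,n}=y_{i,1}\cdots y_{i,n}$.
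\end{proof}

Put $x_{i,n}=z_{i,1}\cdots z_{i,n}$. The ideal $(x_{1,n},\dots,x_{r,n})$ is open and contained in $\fa_n$. Consider the Koszul complexes
\[
\Kos_n=\bigotimes_{i=1}^r\bigl(R\xrightarrow{\ x_{i,n}\ }R\bigr),
\]
with each factor in homological degrees $1$ and $0$. On the $i$-th factor, the transition map $\sigma\colon\Kos_n\to\Kos_{n-1}$ is $z_{i,n}$ in degree $1$ and the identity in degree $0$. If $U_i$ is the multiplicative set generated by the $z_{i,n}$, then
\[
\check C:=\varinjlim_n\Hom_R(\Kos_n,R)=\bigotimes_{i=1}^r\bigl(R\to U_i^{-1}R\bigr).
\]
For a module $M$, let $\Pi(M)$ be the homotopy fibre of the chain map $1-\sigma$ on $\prod_n\Kos_n\otimes M$. It lives in degrees $-1,\dots,r$. Let $\Gamma_ZM$ consist of the elements killed by an open ideal, and let $H_Z^p$ be the right derived functors of $\Gamma_Z$. We call $M$ \emph{$Z$-torsion} if $\Gamma_ZM=M$. In that case $\check C\otimes M=M$.

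For a projective system $T=\{T_n\}$ and an injective module $\E$, put $T^\E=\varinjlim\Hom_R(T_n,\E)$. This is an exact functor on pro-modules. Embedding $T_n$ into an injective module shows that $T$ is pro-zero if and only if $T^\E=0$ for all $\E$.

The following adapts results of \cite{GM} to our system of ideals.

\begin{prp}\label{prp:algebra}
For every $R$-module $M$ there are natural isomorphisms
\begin{enumerate}
\item $H^p(\check C\otimes M)\cong H^p_Z(M)$;
\item $\{H_p(\Kos_n\otimes M)\}_n\cong\pTor_p(M)$ and $\pTor_p(M)^\E\cong H^p_Z(\Hom_R(M,\E))$;
\item $H_p(\Pi(M))\cong L_pM$.
\end{enumerate}
All of these vanish for $p>\rank G+1$. Moreover, a finitely generated module over a commutative noetherian $R$-algebra is tame.
\end{prp}
\begin{proof}
Suppose that each element of $R$ acts on a module $N$ either bijectively or locally nilpotently. Then each $U_i^{-1}N$ is $N$ or $0$, so $H^p(\check C\otimes N)=0$ for $p>0$. This applies to indecomposable injective modules. Every injective is a direct sum of these, and $H^0(\check C\otimes M)=\Gamma_ZM$, so (1) follows.

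Let $M$ be finitely generated over a noetherian $R$-algebra $R'$, and let $\E'$ be an indecomposable injective $R'$-module. The same remark applies to $N=\Hom_{R'}(M,\E')$. Therefore
\[
\varinjlim_n\Hom_{R'}(H_p(\Kos_n\otimes M),\E')=H^p(\check C\otimes N)=0\qquad(p>0).
\]
Each $H_p(\Kos_n\otimes M)$ embeds into a finite sum of such modules $\E'$. So these homology modules form a pro-zero system for $p>0$. This gives the last assertion once (2) is proved.

The case $M=R$ shows that $\Kos_n\otimes F\to F/\fa_nF$ is a pro-isomorphism on homology for every free module $F$. Let $F_\bullet\to M$ be a free resolution of an arbitrary module. In
\[
\Kos_n\otimes M\longleftarrow\Kos_n\otimes F_\bullet\longrightarrow F_\bullet/\fa_nF_\bullet
\]
the left map is a quasi-isomorphism. The right map is a pro-isomorphism on homology, by the spectral sequence of the double complex. This proves the first part of (2), and the second part follows from (1).

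The functor $\Pi$ is exact, and its values are uniformly bounded complexes. For free $F$, the $\varprojlim^1$-sequence shows that the homology of $\Pi(F)$ is $\widehat F$, in degree $0$. The double complex $\Pi(F_\bullet)$ now gives (3).

Finally, $H^p_Z=\varinjlim H^p_{\fa_n}$ vanishes for $p>\dim R$ by Grothendieck's vanishing theorem. The vanishing of $\pTor_p$ follows from (2), and that of $L_p$ from (3) and the $\varprojlim^1$-sequence.
\end{proof}

\section{The derived completion theorem}\label{sec:derived}

We work in the triangulated categories $\Kas^G\subset\sigma\Kas^G$ of \cite{MN,AK}. Tensor products of algebras are maximal. We write $\Sigma D=C_0(\mathbb R)\otimes D$, so that $\Sigma^2\cong\id$. Fix $A$ and $B$, and put
\[
h_*(D)=\KK^G_*(A,B\otimes D),\qquad M_*=h_*(\C).
\]
By \cite[Appendix A]{AK}, $h_*$ is an $R$-linear homological functor. It has long exact sequences for equivariantly semisplit extensions and preserves countable products. The homotopy limit of a projective system $(D_n,\sigma)$ of algebras is the telescope
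\[
\Tel D_n=\Bigl\{(f_n)\in\prod_n C([0,1],D_n)\Bigm| f_n(1)=\sigma(f_{n+1}(0))\Bigr\},
\]
and there is a natural exact sequence
\begin{equation}\label{eq:Milnor}
0\to{\varprojlim}^1h_{*+1}(D_n)\to h_*(\Tel D_n)\to\varprojlim h_*(D_n)\to0 .
\end{equation}

We also use the description of the Milnor phantom tower in \cite[Sections 2 and 3]{AK}. Let $\cone_n$ be the mapping cone of $\C\to C(X_n)$, with its projection $\iota_n\colon\cone_n\to\C$, and let $\cone_0=\C$. There are exact triangles
\[
\cone_n\to\cone_{n-1}\to\cone_{n-1}\otimes C(G/H_n)
\]
whose first map restricts to zero on $H_n$. The group $\J^n(A,B)$ is the image of $h_0(\iota_n)$, or equivalently the kernel of $M_0\to h_0(C(X_n))$. No completion theorem from \cite{AK} will be used.

Say that $x\in R$ \emph{kills} $D$ if $x\cdot\id_D=0$. If $x$ and $y$ kill two terms of an exact triangle, then $xy$ kills the third. Now $C(X_n)$ is an iterated extension of the objects $\cone_{i-1}\otimes C(G/H_i)$ with $i\le n$, and $I_G^{H_i}$ kills the $i$-th of them. Hence $\fa_n$ kills $C(X_n)$. This defines $\theta_n$, whose kernel in degree $0$ is $\J^n(A,B)/\fa_nM_0$.

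\begin{prp}\label{prp:nil}
If a separable $G$-$\Cst$-algebra $D$ is killed by an open ideal $\fb$, then $\{h_*(D\otimes\cone_n)\}_n$ is pro-zero.
\end{prp}
\begin{proof}
The objects $D'$ for which $\{h_*(D'\otimes\cone_n)\}_n$ is pro-zero form a thick subcategory $\mathfrak N$ of $\Kas^G$. We show that $D\otimes C(G/H)=\Ind_H^G\Res_G^HD$ lies in $\mathfrak N$ for every closed subgroup $H$; the case $H=G$ is the assertion. Closed subgroups satisfy the descending chain condition, so we may assume this for all proper subgroups of $H$.

If $H\in\F$, infinitely many transition maps of $\{C(G/H)\otimes\cone_n\}_n$ vanish, and we are done. Otherwise choose $V$ as in Lemma \ref{lem:euler}, and let $\mathbb S(V)$ be its unit sphere. Equivariant Bott periodicity gives an exact triangle
\[
\C\xrightarrow{\ e_V\ }\C\longrightarrow C(\mathbb S(V))
\]
in $\Kas^H$. Since $e_V$ kills $\Res_G^HD$, this object is a direct summand of $\Res_G^HD\otimes C(\mathbb S(V))$. The sphere is a finite $H$-CW-complex \cite{Il} without fixed points. Inducing to $G$, we find that $D\otimes C(G/H)$ lies in the thick subcategory generated by the $D\otimes C(G/K)$ with $K$ a proper subgroup of $H$. Hence it lies in $\mathfrak N$.
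\end{proof}

Next we realize the Koszul complexes by a projective system of algebras. The Cuntz picture \cite[Theorem 6.5]{Me} provides a separable $G$-$\Cst$-algebra $P$, $\KK^G$-equivalent to $\C$, such that each element of $\KK^G(P,P)=R$ is the class of an equivariant $*$-endomorphism. Let $\varphi_{i,n}$ represent $z_{i,n}$. Then $\psi_{i,n}=\varphi_{i,1}\circ\cdots\circ\varphi_{i,n}$ represents $x_{i,n}$. Put
\[
Q_{i,n}=\Sigma\,\{(a,f)\in P\oplus C_0([0,1),P)\mid f(0)=\psi_{i,n}(a)\}.
\]
The extension $0\to\Sigma^2P\to Q_{i,n}\to\Sigma P\to0$ has the equivariant completely positive contractive section induced by $a\mapsto(a,(1-t)\psi_{i,n}(a))$. Its boundary map is $x_{i,n}$, up to a fixed sign. The formula $(a,f)\mapsto(\varphi_{i,n}(a),f)$ defines a map $Q_{i,n}\to Q_{i,n-1}$, which is the identity on the ideal and represents $z_{i,n}$ on the quotient.

Let $Q_n=\bigotimes_{i=1}^rQ_{i,n}$. Each subset $\alpha\subset\{1,\dots,r\}$ gives an ideal of $Q_n$, obtained by replacing $Q_{i,n}$ with $\Sigma^2P$ for $i\notin\alpha$. Let $F_pQ_n$ be the sum of these ideals over $|\alpha|\le p$. Then
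\[
\gr_pQ_n=F_pQ_n/F_{p-1}Q_n=\bigoplus_{|\alpha|=p}\Sigma^{2r-p}P^{\otimes r},
\]
and the transition map represents $\prod_{i\in\alpha}z_{i,n}$ on the summand $\alpha$. Each summand lifts by a tensor product of the above sections. Adjoining the summands one at a time, we obtain long exact sequences for this filtration. The algebra $F_0=F_0Q_n$ does not depend on $n$ and is $\KK^G$-equivalent to $\C$.

\begin{lem}\label{lem:zigzag}
Both morphisms of projective systems
\[
Q_n\longrightarrow Q_n\otimes C(X_n)\longleftarrow F_0\otimes C(X_n)
\]
induce pro-isomorphisms on $h_*$.
\end{lem}
\begin{proof}
For the first morphism we must show that $\{h_*(Q_n\otimes\cone_n)\}_n$ is pro-zero. The transition map from stage $k$ to stage $n$ factors through $Q_n\otimes\cone_k\to Q_n\otimes\cone_n$. The cone of $x\colon\C\to\C$ is killed by $x^2$, so $Q_n$ is killed by the open ideal $(x_{1,n}^2,\dots,x_{r,n}^2)$. Now apply Proposition \ref{prp:nil}.

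For the second morphism it suffices to show that $\{h_*(\gr_pQ_n\otimes C(X_n))\}_n$ is pro-zero for $p>0$. On each summand, the transition map from stage $n+1$ to stage $n$ is a multiple of some $z_{i,n+1}\in\fa_n$. It vanishes because $\fa_n$ kills $C(X_n)$.
\end{proof}

\begin{thm}\label{thm:derived}
For all separable $\sigma$-$G$-$\Cst$-algebras $A$ and $B$ there are natural convergent spectral sequences, of pro-modules and of modules respectively,
\begin{align}
E^2_{pq}&=\pTor_p(\KK^G_q(A,B))\ \Longrightarrow\ \{\KK^G_{p+q}(A,\tilde B_n)\}_n,\label{eq:ss1}\\
E^2_{pq}&=L_p\KK^G_q(A,B)\ \Longrightarrow\ \KK^G_{p+q}(A,\tilde B),\label{eq:ss2}
\end{align}
concentrated in $0\le p\le\rank G+1$. The edge map of \eqref{eq:ss1} is $\theta$.
\end{thm}
\begin{proof}
The finite filtration of $Q_n$ gives a spectral sequence converging to $h_*(Q_n)$, with
\[
E^1_{pq}=h_{p+q}(\gr_pQ_n)=\bigoplus_{|\alpha|=p}M_q .
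\]
The component of $d^1$ from $\alpha$ to $\alpha\setminus\{i\}$ is the boundary map of the $i$-th tensor factor, with the Koszul sign. The other components vanish. Thus $E^1_{\bullet q}=\Kos_n\otimes M_q$, compatibly with the transition maps. The length $r$ of the filtration does not depend on $n$, so we obtain a convergent spectral sequence of pro-modules. Proposition \ref{prp:algebra} identifies its $E^2$-term, and Lemma \ref{lem:zigzag} its abutment. The edge map is induced by $F_0\subset Q_n$. It corresponds to $\theta$ because the two maps from $F_0$ to $Q_n\otimes C(X_n)$ agree.

By Lemma \ref{lem:zigzag} and \eqref{eq:Milnor}, we have $\KK^G_*(A,\tilde B)\cong h_*(\Tel Q_n)$. Filter the telescope by the ideals
\[
F'_p=\{(f_n)\mid f_n([0,1])\subset F_{p+1}Q_n,\ f_n(0)\in F_pQ_n\},\qquad -2\le p\le r .
\]
Reducing $f_n(0)$ modulo $F_{p-1}Q_n$ and $f_n$ modulo $F_pQ_n$ gives
\[
F'_p/F'_{p-1}\cong\prod_n\gr_pQ_n\ \oplus\ \prod_n\Sigma\,\gr_{p+1}Q_n .
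\]
The summands indexed by subsets $\alpha$ again have equivariant completely positive contractive lifts. If $s$ denotes the earlier lifts, take $f_n(t)=(1-t)s(a_n)+t\,\sigma s(a_{n+1})$ on the first product, and apply $s$ pointwise on the second. So we obtain a spectral sequence converging to $h_*(\Tel Q_n)$.

Up to the usual signs, $d^1$ is the Koszul differential on each of the two products, together with the boundary map $1-\sigma$ of the telescope from the first product to the second. Since $h_*$ preserves products, this says that $E^1_{\bullet q}=\Pi(M_q)$. Proposition \ref{prp:algebra} gives \eqref{eq:ss2} and the range of $p$. Naturality holds because the algebras $Q_n$ do not depend on $A$ and $B$.
\end{proof}

\begin{cor}\label{cor:tame}
If $\KK^G_*(A,B)$ is tame, the completion theorem holds for $(A,B)$. This applies if the module is flat, or finitely generated over a commutative noetherian $R$-algebra.\qed
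\end{cor}

\section{The codimension of a family}\label{sec:codim}

In this section we determine when the higher terms of \eqref{eq:ss1} affect the classical statements.

\begin{defn}
A pair $H\le S$ of cyclic subgroups of $G$ is \emph{admissible} if there is a prime $\ell$ such that $|\pi_0(H)|$ is prime to $\ell$ and $\pi_0(S/H)$ is a (possibly trivial) $\ell$-group. The \emph{codimension} $c=c(G,\F)$ is the least integer $c\ge0$ with the following property: for every admissible pair with $H\in\F$ there is a continuous homomorphism $\chi\colon S\to\T^c$ with $H\le\Ker\chi\in\F$.
\end{defn}

Taking $\Ker\chi=H$ shows that $c\le\rank G+1$. To interpret $c$ we cover $\Spec R$ by regular schemes. Let $S\cong\T^k\times\Z/m$ be cyclic, let $\omega$ generate the torsion subgroup of $S^\vee$, and let $\Phi_m$ be the $m$-th cyclotomic polynomial. Put
\[
\OO_S=R(S)/(\Phi_m(\omega))\cong\Z[\zeta_m][t_1^{\pm1},\dots,t_k^{\pm1}].
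\]
This is a regular domain of dimension $k+1$, finite over $R$. We regard its primes as primes of $R(S)$. By Lemma \ref{lem:support}, $Z(\OO_S)$ consists of those with support in $\F$.

Every prime of $R$ comes from some $\OO_S$. Indeed, it comes from a prime $\fq\subset R(S)$ with support $S$. Then $\omega$ has order $m$ modulo $\fq$, so $\Phi_m(\omega)\in\fq$.

\begin{lem}\label{lem:adm}
A subgroup $H\le S$ is the support of a prime of $\OO_S$ if and only if the pair $H\le S$ is admissible.
\end{lem}
\begin{proof}
The supports in question are given by $H^\perp=\Ker\phi$, where $\phi$ is a homomorphism from $S^\vee$ to the multiplicative group of a field and $\Phi_m(\phi(\omega))=0$. Since $H^\vee$ embeds into that group, $H$ is cyclic. The group $\pi_0(S/H)$ is dual to $\langle\omega\rangle\cap\Ker\phi$.

In characteristic $0$ this intersection is trivial, and any prime $\ell$ not dividing $|\pi_0(H)|$ shows that the pair is admissible. In characteristic $\ell$, write $m=\ell^am'$ with $m'$ prime to $\ell$. The roots of $\Phi_m$ are the elements of order $m'$. So the intersection has order $\ell^a$, while $H^\vee$ has no $\ell$-torsion.

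Conversely, let the pair be admissible for $\ell$. Embed $H^\vee$ into the multiplicative group of a field of characteristic $\ell$, and let $\phi$ be the composite with $S^\vee\to H^\vee$. The order of $\phi(\omega)$ is prime to $\ell$ and equals $m$ divided by a power of $\ell$. Hence it is $m'$.
\end{proof}

\begin{lem}\label{lem:height}
Every prime in $Z(\OO_S)$ contains an open ideal generated by $c$ elements. Moreover, $c$ is the largest height of a minimal element of $Z(\OO_S)$, as $S$ runs through the cyclic subgroups of $G$.
\end{lem}
\begin{proof}
Let $\fq\in Z(\OO_S)$ have support $H$. By Lemma \ref{lem:adm} there is $\chi=(\chi_1,\dots,\chi_c)$ with $H\le\Ker\chi\in\F$. The elements $1-\chi_i$ lie in $\fq$, and a prime containing them all has support in $\Ker\chi$. This proves the first assertion. By Krull's height theorem, the largest height $j$ in the second assertion is at most $c$.

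Conversely, let $H\le S$ be admissible with $H\in\F$. Choose a prime $\fq$ of $\OO_S$ with support $H$, and a minimal element $\fr\subset\fq$ of $Z(\OO_S)$. The support $K$ of $\fr$ satisfies $H\le K\in\F$. Write $K^\perp\cong\Z^a\oplus\Z/b$ with $b\ge1$. We have
\[
\hgt\fr=\dim S+1-\dim\OO_S/\fr,
\]
and $\OO_S/\fr$ is a quotient of $R(K)$, a ring of dimension $\dim S-a+1$. So $\hgt\fr\ge a$.

If $b>1$, then $\fr$ contains $1-\zeta$ for a root of unity $\zeta\neq1$, and therefore contains a prime number $\ell$. Then $\OO_S/\fr$ is a quotient of $R(K)/\ell$, so $\hgt\fr\ge a+1$. In both cases $K^\perp$ is generated by $j$ characters. Hence $c\le j$.
\end{proof}

The next lemma is a form of Gruson's theorem on faithful modules.

\begin{lem}\label{lem:Gruson}
For every nonzero $R$-module $W$ there is a cyclic subgroup $S$ with $W\otimes_R\OO_S\ne0$.
\end{lem}
\begin{proof}
Let $\fp$ be maximal among the ideals with $W/\fp W\ne0$. Elements outside $\fp$ act surjectively on $W/\fp W$, so $\fp$ is prime. Choose a prime $\fq$ of some $\OO_S$ over $\fp$. Since $\OO_S/\fq$ is finite and torsion-free over $R/\fp$, there is a nonzero $R$-linear map $\OO_S\to R/\fp$. Its cokernel is $R/\fb$ with $\fb\supsetneq\fp$, and $W/\fb W=0$. So $W\otimes\OO_S\to W/\fp W$ is surjective.
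\end{proof}

\begin{prp}\label{prp:vanish}
Let $N$ be an $R$-module.
\begin{enumerate}
\item If $c\le1$, then $H^p_Z(N)=0$ for $p\ge2$.
\item If $\fp$ is minimal in the support of the module $\bigoplus_pH^p_Z(N)$, then $H^p_Z(N)_\fp=0$ for $p>c$.
\end{enumerate}
\end{prp}
\begin{proof}
(1) First let $N=\OO_S$. Let $U$ be the multiplicative set of elements that generate an open ideal of $\OO_S$. If $0\in U$, then $\OO_S$ is $Z$-torsion and the claim is clear. Otherwise $\OO_S$ embeds into $U^{-1}\OO_S$ with $Z$-torsion cokernel. By Lemma \ref{lem:height}, $Z(U^{-1}\OO_S)$ is empty, so $H^*_Z(U^{-1}\OO_S)=0$. The long exact sequence proves the claim.

For general $N$, suppose that $t$ is the top degree with $H^t_Z(N)\neq0$. For a suitable $S$, Lemma \ref{lem:Gruson} gives
\[
H^t\bigl(N\otimes^L_R(\check C\otimes\OO_S)\bigr)=H^t_Z(N)\otimes\OO_S\ne0 .
\]
As $\check C\otimes\OO_S$ has no cohomology above degree $1$, we get $t\le1$.

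(2) We have $\fp\in Z$, and the cohomology of $\mathcal X=\check C\otimes N_\fp$ consists of $\fp$-power torsion $R_\fp$-modules. Let $t$ be its top degree. Choose $S$ with $H^t(\mathcal X)\otimes\OO_S\neq0$, and let $\fq\subset\OO_S$ be an associated prime of this module. Then $\fq$ lies over $\fp$. Put $\OO=(\OO_S)_\fq$ and $\mathcal X'=\mathcal X\otimes^L_R\OO$, so that $H^t(\mathcal X')\ne0$. Since $\OO_S$ is finite over $R$, the radical of $\fp\OO$ is $\fq\OO$. So the cohomology of $\mathcal X'$ is $\fq$-power torsion.

By Lemma \ref{lem:height}, some $u_1,\dots,u_c\in\fq$ generate an open ideal. Let $\check C(u)=\bigotimes_{i=1}^c(\OO\to\OO[1/u_i])$, the tensor product being over $\OO$. Each $\mathcal X'[1/u_i]$ is acyclic, so $\mathcal X'\simeq\mathcal X'\otimes_\OO\check C(u)$. The cohomology of $\check C(u)$ is $Z$-torsion, so $\check C\otimes_R\check C(u)\simeq\check C(u)$. Together these give
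\[
\mathcal X'\simeq N_\fp\otimes^L_R\check C(u).
\]
The right hand side has no cohomology above degree $c$. Hence $t\le c$.
\end{proof}

\begin{remk}
The localization in (2) is needed. Let $G=\T^2\times\T^2$ and let $\F$ be generated by the two factors. Then $c=2$, while the Mayer--Vietoris sequence gives $H^3_Z(R)\ne0$. So $c$ does not bound the number of columns in \eqref{eq:ss1}.
\end{remk}

All our counterexamples come from one construction. Assume $c\ge1$. By Lemma \ref{lem:height}, choose $S$ and a minimal element $\fq\in Z(\OO_S)$ of height $c$. Then $\OO=(\OO_S)_\fq$ is a regular local ring of dimension $c$, and $Z(\OO)$ is its closed point. In particular $\widehat\OO\neq0$. Choose $u_1,\dots,u_c\in R(S)$ mapping to a regular system of parameters, and put
\[
W_0=\OO,\qquad W_j=W_{j-1}[1/u_j]/W_{j-1}=\OO/(u_1^\infty,\dots,u_j^\infty).
\]
Here $u_j$ acts injectively on $W_{j-1}$, because the sequence is regular. For $j\ge1$ the element $u_1$ acts surjectively on $W_j$. As each $\fa_n\OO$ contains a power of $u_1$, we obtain
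\begin{equation}\label{eq:div}
\fa_nW_j=W_j\qquad(j\ge1,\ n\ge1).
\end{equation}
We write $\K^G_*=\KK^G_*(\C,-)$, and $\Theta(B)$ for the graded pro-module $\{\K^G_*(\tilde B_n)\}_n$.

\begin{lem}\label{lem:examples}
There are separable $G$-$\Cst$-algebras $B^{(j)}$ $(0\le j\le c)$ and $D^{(j)}$ $(2\le j\le c)$ such that
\begin{align*}
\K_0^G(B^{(j)})&\cong W_j,&\K_1^G(B^{(j)})&=0,&\K^G_j(\tilde B^{(j)})&\cong\widehat\OO,\\
\K_0^G(D^{(j)})&\cong W_{j-2},&\K_1^G(D^{(j)})&\cong W_j,&\Theta(D^{(j)})&=0 .
\end{align*}
\end{lem}
\begin{proof}
Write $S=\T^k\times\prod_\ell S_\ell$ with nontrivial cyclic $\ell$-groups $S_\ell$. Let $S'_\ell<S_\ell$ have index $\ell$, and let $C_\ell$ be the mapping cone of $\C\to C(S_\ell/S_\ell')$. The restriction $R(S_\ell)\to R(S'_\ell)$ is split surjective over $\Z$, and its kernel is isomorphic to the module $\OO_{S_\ell}$. So for any compact group $L$ and any $L$-algebra $Y$, the six-term sequence gives
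\[
\K_*^{L\times S_\ell}(Y\otimes C_\ell)\cong\K^L_*(Y)\otimes_\Z\OO_{S_\ell}.
\]
Thus $\bigotimes_\ell C_\ell$ has $\K_0^S=\OO_S$ and $\K_1^S=0$.

A multiplicative subset $U\subset R(S)$ is countable. List it as $v_1,v_2,\dots$, with each element repeated infinitely often. The homotopy colimit of $Y\xrightarrow{v_1}Y\xrightarrow{v_2}\cdots$ in $\Kas^S$ then has $\K$-theory $U^{-1}\K^S_*(Y)$. In this way we obtain $Y_0\in\Kas^S$ with $\K^S_0(Y_0)=\OO$ and $\K^S_1(Y_0)=0$. We define $Y_j$ by exact triangles
\[
Y_{j-1}\to Y_{j-1}[1/u_j]\to Y_j\xrightarrow{\ \partial\ }\Sigma Y_{j-1},
\]
so that $\K^S_0(Y_j)=W_j$ and $\K^S_1(Y_j)=0$. Put $B^{(j)}=\Ind_S^GY_j$, and recall that $\K^G_*\circ\Ind_S^G=\K^S_*$.

Each $\fa_n$ generates the unit ideal of $\OO[1/u_j]$. Hence $\Tor^R_*(R/\fa_n,-)$ vanishes on $\OO[1/u_j]$-modules, and \eqref{eq:ss1} gives $\Theta(\Ind_S^GY_{j-1}[1/u_j])=0$. So $\Ind_S^G\partial$ induces an isomorphism on $\Theta$. Since $\OO$ is tame, $\Theta(B^{(j)})$ is $\{\OO/\fa_n\OO\}_n$, placed in degree $j$ modulo $2$. By \eqref{eq:Milnor}, $\K^G_j(\tilde B^{(j)})\cong\widehat\OO$.

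Let $D^{(j)}$ be induced from the third term of an exact triangle on $\partial^2\colon Y_j\to\Sigma^2Y_{j-2}\cong Y_{j-2}$. Then $\Theta(D^{(j)})=0$. The map $\partial^2$ is zero on $\K^S_*$, because $u_{j-1}$ is locally nilpotent on $W_j$ and injective on $W_{j-2}$. This gives the $\K$-theory of $D^{(j)}$.
\end{proof}

\begin{thm}\label{thm:three}
Let $G$ be a compact Lie group and let $\F$ be a family of codimension $c$.
\begin{enumerate}
\item The completion theorem holds for all $(A,B)$ if and only if $c=0$. This is the case if and only if $\F$ contains every cyclic subgroup. If $c\ge1$, there is $B$ such that $\K^G_*(B)$ has zero completion and $\K^G_1(\tilde B)\ne0$.
\item If $c\le1$, then for every $n$ there is $k$ such that
\[
\J^k(A,B)\subset\fa_n\KK^G(A,B)\subset\J^n(A,B)\quad\text{for all }A,B .
\]
If $c\ge2$, the two filtrations are inequivalent for some pair $(\C,B)$.
\item If $c\le2$, the completion theorem holds for $(A,B)$ if and only if $\KK^G_*(A,B)$ is tame. If $c\ge3$, there are $B$ and $B'$ with $\K^G_*(B)\cong\K^G_*(B')$ as graded $R$-modules such that it holds for $(\C,B)$ and fails for $(\C,B')$.
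\end{enumerate}
All the counterexamples are separable $G$-$\Cst$-algebras.
\end{thm}
\begin{proof}
(1) A cyclic group $S$ is reached from the trivial group through admissible pairs: pass to the identity component, and then add the Sylow subgroups of $\pi_0(S)$ one at a time. So $c=0$ implies that $\F$ contains every cyclic subgroup. The converse is clear. In this case $Z=\Spec R$, so $\fa_n=0$ for large $n$. Then every module is tame, and Corollary \ref{cor:tame} applies. If $c\ge1$, take $B=B^{(1)}$ and use \eqref{eq:div}.

(2) Let $c\le1$. By Propositions \ref{prp:algebra} and \ref{prp:vanish}(1), the spectral sequence \eqref{eq:ss1} has only the columns $p=0,1$. Therefore $\theta$ is a monomorphism of pro-modules. This means that the filtrations are equivalent for each pair $(A,B)$.

To obtain uniformity, fix $n$ and choose $k$ for the pair $(\bigoplus_j\cone_j,\C)$. The composite $\bigoplus_j\cone_j\to\cone_k\to\C$ lies in $\J^k$. Restricting to the summand $\cone_k$ gives $\iota_k\in\fa_n\KK^G(\cone_k,\C)$. Every element of $\J^k(A,B)$ factors through $\id_B\otimes\iota_k$, so this $k$ works for all pairs.

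If $c\ge2$, take $B=D^{(2)}$. Since $\Theta(B)=0$, we have $\J^n(\C,B)=\K^G_0(B)=\OO$ for all $n$. But $\fa_n\OO\ne\OO$ for large $n$.

(3) Tameness is sufficient by Corollary \ref{cor:tame}. Conversely, let $c\le2$ and suppose that $\theta$ is a pro-isomorphism. Let $\E$ be an injective module, and put $N_q=\Hom_R(\KK^G_q(A,B),\E)$. Applying the exact functor $(-)^\E$ to \eqref{eq:ss1} gives a cohomological spectral sequence of $R$-modules with $E_2^{pq}=H^p_Z(N_q)$. By our assumption on the edge map, all differentials leaving column $0$ vanish, and $E_\infty^{pq}=0$ for $p>0$.

Put $N=\bigoplus_{q=0,1}N_q/\Gamma_ZN_q$. Then $H^0_Z(N)=0$, and $H^p_Z(N)=E_2^{p0}\oplus E_2^{p1}$ for $p>0$. Suppose that $H^*_Z(N)\neq0$, and localize the spectral sequence at a minimal prime $\fp$ of its support. By Proposition \ref{prp:vanish}(2), the columns $p\ge3$ become zero. Columns $1$ and $2$ then neither support nor receive a nonzero differential. They survive to $E_\infty$ and so must vanish. This contradicts the choice of $\fp$. Hence $H^p_Z(N_q)=0$ for all $p>0$ and all $\E$, which is tameness by Proposition \ref{prp:algebra}(2).

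If $c\ge3$, take $B=D^{(3)}$ and $B'=B^{(1)}\oplus\Sigma B^{(3)}$. Both have $\K^G_0=W_1$ and $\K^G_1=W_3$. By \eqref{eq:div}, the source of $\theta$ is zero for both. The target is pro-zero for $B$. It is not pro-zero for $B'$, because $\K^G_1(\tilde B')$ contains $\widehat\OO$.
\end{proof}

\begin{cor}\label{cor:trivial}
Let $\F$ be the trivial family and let $T$ be a maximal torus of $G$. Then $c=\rank G$ if $T$ is its own centralizer, and $c=\rank G+1$ otherwise. The filtrations $\J^n(A,B)$ and $\fa_n\KK^G(A,B)$ are equivalent for all $(A,B)$ if and only if $G$ is finite or isomorphic to one of
\[
\T,\quad O(2),\quad N_{SU(2)}(\T),\quad SU(2),\quad SO(3).
\]
\end{cor}
\begin{proof}
Here $c$ is the largest number of generators needed for $S^\vee$, where $S\cong\T^k\times\Z/\ell^a$ is a subgroup of $G$. This number is $k$ if $a=0$, and $k+1$ otherwise. So $c\ge\rank G$, and $c=\rank G+1$ exactly when $T$ lies in a subgroup isomorphic to $T\times\Z/\ell$. Such a subgroup centralizes $T$. Conversely, the preimage of a subgroup of prime order in the finite group $Z_G(T)/T$ is of this form.

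Thus an infinite $G$ has $c\le1$ if and only if it has rank one and $Z_G(T)=T$. In that case $N_G(T)/T$ has order at most $2$, and $N_G(T)$ meets every component of $G$. If the identity component is $SU(2)$ or $SO(3)$, it follows that $G$ is connected. Otherwise $G$ is $\T$, or one of the two extensions of $\Z/2$ by $\T$ with the action by inversion. All five groups satisfy $Z_G(T)=T$.
\end{proof}

We shall use Gray's theorem \cite{Gra}: a projective sequence of countable abelian groups with vanishing $\varprojlim^1$ satisfies the Mittag-Leffler condition.

\begin{remk}
For $A=\C$ and a separable $G$-$\Cst$-algebra $B$, the completion theorem is equivalent to the bijectivity of the two maps
\[
\widehat{\K^G_*(B)}\longrightarrow\varprojlim\K^G_*(\tilde B_n)\longleftarrow\K^G_*(\tilde B).
\]
Indeed, suppose that both are bijective. By \eqref{eq:Milnor} and Gray's theorem, $\Theta(B)$ is pro-isomorphic to the system of images of its limit. The left map is a continuous bijective homomorphism of Polish groups, hence a homeomorphism. So $\theta$ is a pro-isomorphism. For such pairs and $c\le2$, tameness is therefore necessary even for the statement about limits.
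\end{remk}

\section{Compact groups that are not Lie groups}\label{sec:nonLie}

In this section $\F$ is the trivial family, so that $X_n$ is the $n$-fold join $G^{*n}$. The definition of $\tilde B$ and the sequence \eqref{eq:Milnor} are available for every second countable compact group. For a Lie group, Theorem \ref{thm:derived} shows that $\K^G_*(B)=0$ forces $\{\K^G_*(\tilde B_n)\}_n$ to be pro-zero. We first show that this can happen arbitrarily slowly.

For $m\ge2$, let $G_m=\T^m\rtimes\mathfrak S_m$ be the normalizer of the diagonal torus in $U(m)$, acting on $U(m)$ by left translation. Let $\mathcal Q$ be the universal UHF algebra with the trivial action, and put
\[
D_m=\{f\in C(U(m))\mid f|_{G_m}=0\}\otimes\mathcal Q .
\]
Let $V_{m,n}$ be the image of the transition map
\[
\K_1^{G_m}(D_m\otimes C(G_m^{*n}))\to\K_1^{G_m}(D_m\otimes C(G_m))=\K_1(D_m).
\]

\begin{lem}\label{lem:slow}
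We have $\K_*^{G_m}(D_m)=0$ and $V_{m,m-1}\ne0$. For fixed $m$, we have $V_{m,n}=0$ for all large $n$.
\end{lem}
\begin{proof}
Write $\Gamma=G_m$, $U=U(m)$ and $X_n=\Gamma^{*n}$. Cohomology has rational coefficients. The action on $U$ is free, so the Chern character identifies $\K^\Gamma_*(D_m)$ with the reduced cohomology of $\Gamma\backslash U$. This vanishes because $H^*(\T^m\backslash U)$ is the regular representation of $\mathfrak S_m$. The last assertion now follows from Theorem \ref{thm:derived}. In the same way,
\[
\K_1^\Gamma(D_m\otimes C(X_n))\cong H^{\mathrm{odd}}(X_n\times_\Gamma U,\ X_n\times_\Gamma\Gamma).
\]

The join $X_m$ is covered by the $m$ open sets on which one given join coordinate is nonzero. Each maps equivariantly to $\Gamma$, and hence $\T^m$-equivariantly to $\T^m$. So the principal bundle $X_m\to X_m/\T^m$ is trivial over each member of a cover by $m$ open sets. Consequently, the product of the first Chern classes of its $m$ coordinate line bundles is zero. This product is the pullback of the Euler class of $X_m\times_\Gamma\C^m$ along the finite covering $X_m/\T^m\to X_m/\Gamma$. So that Euler class vanishes rationally.

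By the Gysin sequence, some class in $H^{2m-1}(X_m\times_\Gamma S^{2m-1})$ restricts to a generator on the fibre. Pull it back along the first column map $U\to S^{2m-1}$ to a class $\eta\in H^{2m-1}(X_m\times_\Gamma U)$. Its restriction to the fibre $U$ is the nonzero primitive class of degree $2m-1$. Its restriction to $X_{m-1}\times_\Gamma\Gamma=X_{m-1}$ is zero, because the inclusion $X_{m-1}\to X_m$ is null-homotopic. Hence the restriction of $\eta$ to $X_{m-1}\times_\Gamma U$ lifts to a relative class. The image of this lift in $H^{2m-1}(U,\Gamma)$ is nonzero, as it is nonzero in $H^{2m-1}(U)$. Thus $V_{m,m-1}\ne0$.
\end{proof}

\begin{thm}\label{thm:nonLie}
Let $G=\prod_{m\ge2}G_m$ and $B=\bigoplus_{m\ge2}D_m$, where $G$ acts on $D_m$ through $G_m$. Then $\K^G_*(B)=0$ and $\K^G_0(\tilde B)\ne0$.
\end{thm}
\begin{proof}
Write $G=G_m\times G'$. Then $\K^G_*(D_m)=\K_*^{G_m}(D_m)\otimes_\Z R(G')=0$, and so $\K^G_*(B)=0$.

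The projection $G\to G_m$ and the inclusion $G_m\to G$ induce maps in both directions between $\K_1^G(D_m\otimes C(G^{*n}))$ and $\K_1^{G_m}(D_m\otimes C(G_m^{*n}))$. These commute with the maps to $\K_1(D_m)$, which forget the action and evaluate at the base point. Therefore the image of $\K_1^G(\tilde B_n)$ in $\K^G_1(\tilde B_1)=\K_1(B)$ is $\bigoplus_mV_{m,n}$.

By Lemma \ref{lem:slow}, these images are all nonzero and have zero intersection. So the system $\{\K^G_1(\tilde B_n)\}_n$ of countable groups fails the Mittag-Leffler condition. Its $\varprojlim^1$ is nonzero by Gray's theorem, and it embeds into $\K^G_0(\tilde B)$ by \eqref{eq:Milnor}.
\end{proof}

\end{document}
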